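\documentclass[a4paper,12pt]{article}
\usepackage{parskip}
\usepackage{amsfonts,amsmath,amssymb,amsthm,hyperref}

\title{Optimal approximation of near-identity maps by autonomous flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\providecommand{\keywords}[1]{{\small\textbf{\textit{Keywords:}} #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand\id{\operatorname{id}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\maketitle

\begin{abstract}
An analytic map that is $\epsilon$-close to the identity in a complex $\delta$-neighbourhood of a set is exponentially close, on that set, to the time-one map of an autonomous flow. We find the best uniform bound for this approximation. In dimension $d\ge2$ its exact order is $\epsilon(\log(\delta/\epsilon))^{d-2}\exp(-2\pi\delta/\epsilon)$. A uniform bound of the form $C\epsilon\exp(-2\pi\delta/\epsilon)$ holds if and only if $d\le2$. We also find the best exponents for discrete averaging: $2\pi$ is replaced by $\log2$ for the forward scheme and by $2\log(1+\sqrt2)$ for the symmetric one.
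\end{abstract}

\keywords{near-identity maps, embedding a map into a flow, discrete averaging, exponentially small errors}

\section{Introduction}

A map close to the identity is usually studied through an autonomous vector field whose time-one map approximates it. Integrals of the field are adiabatic invariants of the map, and the approximation error determines how long they survive. Neishtadt \cite{N84} showed that for analytic families this error is exponentially small. Quantitative versions of his result were obtained from the formal interpolating series \cite{BG94,HL97} and from Gevrey asymptotics \cite{RS96}.

Gelfreich and Vieiro \cite{GV26} proved a version that applies to an individual map. If the map is $\epsilon$-close to the identity in a complex $\delta$-neighbourhood of an arbitrary set, their error bound is $3\epsilon\exp(-c_0\delta/\epsilon)$ with $c_0=1/(6\e)=0.061\dots$. The vector field is produced by discrete averaging, that is, as a weighted sum of iterates \cite{GV18,GV24}.

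Larger exponents are known in asymptotic settings. For a one-step integrator with step size tending to zero, a theorem of Moan, stated in \cite[Theorem~1]{MN14}, gives any exponent below $2\pi/\e$. The closest result to ours is due to Treschev \cite[Theorem~1]{T02}, who used continuous averaging to relate the exponent to the imaginary time for which the limit flow stays analytic. In the present normalization this corresponds to any exponent below $2\pi$, for a fixed family and with constants depending on the family.

In this paper we reach the value $2\pi$ uniformly over all maps and all sets, and we determine the factor in front of the exponential. For $d\ge2$ the upper and lower bounds agree up to a constant depending on the dimension $d$. The factor is $\epsilon(\log(\delta/\epsilon))^{d-2}$, so each dimension beyond the second costs one logarithm. We also prove a bound with exponent $2\pi$ that does not depend on $d$. For the vector fields used in \cite{GV26} we show that $c_0$ can be replaced by any number below $\log2$ and, if $d\ge2$, by no number above it.

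Our method is to interpolate an orbit by an analytic curve that solves $u(t+1)=F(u(t))$ exactly. Such solutions, and the exponential closeness of any two of them, were studied by Fruchard and Sch\"afke \cite{FS01}. We need them up to a bounded distance from the largest possible imaginary time. We obtain them from a Cauchy--Riemann equation on a cylinder, of the kind used in Floer theory, and control them with the Schwarz--Pick lemma. From \cite{GV26} we borrow the complex family $\id+\mu(F-\id)$ and the use of the maximum principle in $\mu$.

The paper is organized as follows. Section~\ref{Se:results} states the upper and lower bounds. Section~\ref{Se:curves} constructs the interpolating curves, and Section~\ref{Se:upper} deduces the upper bound. Section~\ref{Se:lower} describes maps for which this bound is attained. Section~\ref{Se:discrete} applies the curves to discrete averaging.

\section{Sharp uniform bounds in the space of analytic maps\label{Se:results}}

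We keep the setting of \cite{GV26}. Vectors in $\C^d$ carry the maximum component norm $|\cdot|$, matrices carry the induced norm $\|\cdot\|$, and $\|f\|_U=\sup_U|f|$. For a set $D_0\subset\C^d$ let $D_r$ be its open $r$-neighbourhood. Let $B_\epsilon(D_\delta)$ be the set of analytic maps $F:D_\delta\to\C^d$ with $\|F-\id\|_{D_\delta}\le\epsilon$. We write $\Phi^t_X$ for the flow of a vector field $X$ and put
\[
N=\delta/\epsilon .
\]
In \cite[Section~4]{GV26} it is proved that for $N\ge6\e$ every $F\in B_\epsilon(D_\delta)$ admits an analytic vector field $X$ with $\|X\|_{D_{\delta/3}}\le2\epsilon$ and $\|\Phi^1_X-F\|_{D_0}\le3\epsilon\,\e^{-N/(6\e)}$.

\begin{thm}[Upper bound]\label{Thm:upper}
Let $d\ge1$, $N\ge7$, $D_0\subset\C^d$ and $F\in B_\epsilon(D_\delta)$. There is a vector field $X$, analytic in $D_{\delta/2}$, such that $\|X\|_{D_{\delta/2}}\le2\epsilon$ and
\begin{equation}\label{Eq:main}
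\bigl\|\Phi^1_X-F\bigr\|_{D_0}\le C_d\,\epsilon\,(\log N)^{d-2}\,\e^{-2\pi N},
\end{equation}
where $C_d$ depends on $d$ only. The same statement holds with the right-hand side replaced by $C\delta\,\e^{-2\pi N}$, where $C$ is an absolute constant.
\end{thm}

\begin{thm}[Lower bound]\label{Thm:lower}
For every $d\ge2$ there are $c_d,N_d>0$ with the following property. If $N\ge N_d$, there are a bounded connected set $D_0\subset\C^d$ and a map $F\in B_\epsilon(D_\delta)$ such that every analytic vector field $X$ on $D_{\delta/3}$ with $\|X\|_{D_{\delta/3}}\le2\epsilon$ satisfies
\[
\bigl\|\Phi^1_X-F\bigr\|_{D_0}\ge c_d\,\epsilon\,(\log N)^{d-2}\,\e^{-2\pi N}.
\]
\end{thm}

For $d=1$ the exponent $2\pi$ is also optimal, see Remark~\ref{Re:d1}. In all proofs we scale the phase variables so that $\epsilon=1$ and $\delta=N$.

\section{Interpolation of orbits in complex time\label{Se:curves}}

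In this section $D\subset\C^d$ is open and $F=\id+g$ is analytic in $D$ with $|g|\le1$. Let $\rho(x)$ be the distance from $x$ to the complement of $D$, and let $\Omega_r=\{\rho>r\}$.

The two bounds of Theorem~\ref{Thm:upper} are proved together. For the first we put $\Lambda(n)=(\log n)^{d-2}$ and let the constants $A,n_0,C$ depend on $d$. For the second we put $\Lambda(n)=n$ and the constants are absolute. In both cases $A$ is large, $n_0$ is large compared with $A$, and $n\ge n_0$ is an integer.

\subsection{A suspension with the same speed as the map}

Let $h$ be a scalar analytic function in the polydisc $|z|<R$ with $|h|\le1$. The Schwarz--Pick lemma gives
\begin{align}
|\partial_kh(z)|&\le\frac{2(1-|h(z)|)}{R-|z_k|},\label{Eq:SP1}\\
|h'(z)v|&\le\frac{(1-|h(z)|^2)R\,|v|}{R^2-|z|^2},\label{Eq:SP2}\\
|h(z+v)-h(z)|&\le\frac{4(1-|h(z)|)\,|v|}{R-|z|}\qquad\text{if } |v|\le\tfrac12(R-|z|).\label{Eq:SP3}
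\end{align}
For \eqref{Eq:SP1} and \eqref{Eq:SP3} restrict $h$ to a complex line. For \eqref{Eq:SP2} first move $z$ to the origin by a M\"obius map in each coordinate.

Since $\|g'\|\le1/\rho$, for $z\in\Omega_4$ and $0\le s\le1$ we can define
\[
V(s,z)=(I+sg'(z))^{-1}g(z),
\]
and $|V|\le4/3$. We have $V_j=g_j-s\,g_j'V$. Using \eqref{Eq:SP2} in the polydisc of radius $\rho(z)$ centred at $z$ we get $|V_j-g_j|\le2(1-|g_j|)|V|/\rho\le1-|g_j|$. Consequently
\begin{equation}\label{Eq:V}
|V|\le1,\qquad |V_j-g_j|\le 2(1-|g_j|)/\rho .
\end{equation}
For $w\in\Omega_3$ we define $F^{-1}(w)$ as the fixed point of the contraction $v\mapsto w-g(v)$ in the ball $|v-w|\le1$. This map is analytic and $F^{-1}\circ F=\id$ on $\Omega_4$.

\subsection{A Cauchy--Riemann equation on the cylinder}

On the cylinder $\C/\Z$ we write $t=s+iy$ with $0\le s<1$, and $\cD=\partial_s+i\partial_y$. The function $\frac12\cot\pi t$ is a fundamental solution of $\cD$. Put
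\[
k(t)=\tfrac12(\cot\pi t+i\operatorname{sgn}y),\qquad \kappa=\int_{\C/\Z}|k(t)|\,\e^{|y|}\,ds\,dy<\infty .
\]
If $|y|\ge1$, then $|k|\le2\e^{-2\pi|y|}$ and the mean of $k$ over $s$ vanishes.

Let $\phi$ be bounded, measurable and compactly supported, and let $\langle\phi\rangle$ be its mean over $s$. Integration of $\phi(\tau)$ against $\frac12(\cot\pi(t-\tau)+\cot\pi\tau)$ gives
\begin{equation}\label{Eq:K}
\cK\phi(t)=-i\int_0^y\langle\phi\rangle(\eta)\,d\eta+\int_{\C/\Z}\bigl(k(t-\tau)+k(\tau)\bigr)\phi(\tau)\,d^2\tau .
\end{equation}
Here and in the rest of the section $\eta=\operatorname{Im}\tau$. By Liouville's theorem, $\cK\phi$ is the only bounded continuous function that vanishes at $0$ and satisfies $\cD\cK\phi=\phi$ in the sense of distributions. It belongs to $W^{1,p}_{\rm loc}$ for all finite $p$, so the product and chain rules apply.

Put $b=2\kappa$ and $\alpha=1/(32(1+\kappa))$. For a function $a(y)$ with $0\le a\le\alpha$ define the weight $m_a(y)=\exp\bigl(2\bigl|\int_0^ya\bigr|\bigr)$. Then $m_a(\eta)\le\e^{|\eta|}$ and $m_a(\eta)\le m_a(y)\e^{|y-\eta|}$, and \eqref{Eq:K} shows that
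\begin{equation}\label{Eq:contr}
|\phi|\le a\,m_a\quad\Longrightarrow\quad|\cK\phi|\le(\tfrac12+2\alpha\kappa)\,m_a\le\tfrac34m_a .
\end{equation}
This holds for any norm on the values of $\phi$.

A continuous cut-off $\chi:\R\to[0,1]$ is called \emph{$n$-admissible} if $\chi=1$ for $|y|\le n-3$ and $\chi=0$ for $|y|\ge n$. We consider the problem
\begin{equation}\label{Eq:CR}
\cD z=-\chi(y)V(s,z),\qquad z(0)=x,
\end{equation}
for bounded continuous $z:\C/\Z\to\C^d$ with values in $\Omega_4$ on the support of $\chi$.

\begin{lemma}[Interpolating curves]\label{Le:curves}
If $x\in\Omega_{n+A}$ and $\chi$ is $n$-admissible, then \eqref{Eq:CR} has a unique solution. It satisfies
\begin{equation}\label{Eq:zeta}
|z(t)-\zeta(y)|\le b,\qquad\text{where}\quad \zeta(y)=x+i\int_0^y\chi\,\langle V(\cdot,z)\rangle\,d\eta .
\end{equation}
The function $u=z+s\,g(z)$, defined for $0\le s\le1$, extends to a function $u_\chi(t,x)$ that is analytic in $x$ and in $t$ on the rhombus $|s|+|y|<n-3$. There
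\[
u_\chi(0,x)=x,\qquad u_\chi(t+1,x)=F(u_\chi(t,x)),\qquad |u_\chi(t,x)-x|\le n+b .
\]
\end{lemma}

\begin{proof}
Translate $x$ to the origin and put $R=n+A$, $R'=R-4$. The problem is equivalent to $z=-\cK(\chi V(s,z))$. Since $|V|\le1$, every solution satisfies \eqref{Eq:zeta} and hence $|z(t)|\le|y|+b$. For the same reason the operator $z\mapsto-\cK(\chi V(s,z))$ preserves the set of continuous functions on $|y|\le n$ that obey the last inequality.

The field $V(s,\cdot)$ is analytic for $|z|<R'$. By \eqref{Eq:SP2}, its Jacobian satisfies
\[
\|V'(s,z)\|\le a(y):=\frac{R'}{R'^2-(|y|+b)^2}\le\frac1{A-4-b}\le\alpha
\]
for $|z|\le|y|+b$ and $|y|\le n$. We put $a=0$ for $|y|>n$ and note that
\begin{equation}\label{Eq:m}
m_a\le 2R'/(A-4-b)\le n .
\end{equation}
By \eqref{Eq:contr} the operator is a contraction in the norm $\sup|z|/m_a$. This proves existence and uniqueness. The successive approximations are analytic in $x$, and so is their limit.

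For $0<s<1$ and $|y|<n-3$ we have $\cD u=(I+sg')\cD z+g=0$, so $u$ is analytic in $t$. Periodicity of $z$ gives $u(1+iy)=F(u(iy))$. We extend $u$ by the rule $u(t\pm1)=F^{\pm1}(u(t))$. Each step moves a point by at most $1$, so $|u|\le|s|+|y|+b+2\le n+b$ in the rhombus. The extension is continuous across the lines $s\in\Z$ and therefore analytic.
\end{proof}

\subsection{Dependence on the cut-off}

The next lemma is the source of both the exponent and the logarithms.

\begin{lemma}[Change of the cut-off]\label{Le:cutoff}
If $x\in\Omega_{n+A}$ and $\chi_0,\chi_1$ are $n$-admissible, then for $|s|,|y|\le1$
\[
|u_{\chi_1}(t,x)-u_{\chi_0}(t,x)|\le C\Lambda(n)\,\e^{-2\pi n}\sup|\chi_1-\chi_0| .
\]
\end{lemma}

\begin{proof}
We keep the notation of the previous proof. The maps $\id+sg$ and $F^{-1}$ have Lipschitz constant at most $2$, so it suffices to estimate the change in $z$ for $|y|\le1$.

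\noindent{\bf 1. The adjoint equation.}
Let $\dot\chi=\chi_1-\chi_0$ and $\chi=\chi_0+\theta\dot\chi$ with $0\le\theta\le1$. By the implicit function theorem $z$ is differentiable in $\theta$. The derivative $w=\partial_\theta z$ is bounded and satisfies
\[
\cD w=-\chi Mw-\dot\chi V,\qquad w(0)=0,\qquad M(t)=V'(s,z(t)).
\]
By \eqref{Eq:contr} the matrix equation $W=I+\cK(\chi WM)$ has a solution with $\|W\|\le4m_a\le4n$. In particular
\begin{equation}\label{Eq:WM}
\|\chi WM(\tau)\|\le4\alpha\,m_a(\eta)\le 4\alpha\,\e^{|\eta|},
\end{equation}
and \eqref{Eq:K} gives $\|W-I\|\le16\alpha(1+\kappa)=\frac12$ for $|y|\le1$.

Since $\cD(Ww)=-\dot\chi WV$, we have $Ww=-\cK(\dot\chi WV)$. The function $\dot\chi$ is supported in $n-3\le|\eta|\le n$. For such $\eta$ and $|y|\le1$ the kernel in \eqref{Eq:K} is $O(\e^{-2\pi n})$ and has zero mean in $\operatorname{Re}\tau$. We may therefore subtract from $WV$ any function of the imaginary part, and for $|y|\le1$ we obtain
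\[
|w|\le C\,\Theta\,\e^{-2\pi n}\sup|\dot\chi|,\qquad
\Theta=\sup_{n-3\le|y|\le n}\bigl|W(t)V(s,z(t))-W(iy)g(\zeta(y))\bigr| .
\]
Clearly $\Theta\le8n$, which proves the lemma for $\Lambda(n)=n$. It remains to show that $\Theta\le C(\log n)^{d-2}$. We treat $y\ge0$, the other half of the cylinder being symmetric.

\noindent{\bf 2. Slow coordinates stay away from the boundary.}
For $0\le y\le n$ put
\[
\sigma_j(y)=1-|g_j(\zeta(y))|,\qquad L_j=A+\int_0^n\sigma_j\,dy ,
\]
and number the coordinates so that $L_1\le\dots\le L_d\le R$. Note that $|\zeta(y)|\le y$. By \eqref{Eq:SP3}, \eqref{Eq:V} and \eqref{Eq:zeta},
\begin{equation}\label{Eq:slack}
|V_j(s,z(t))-g_j(\zeta(y))|\le\frac{(4b+8)\,\sigma_j(y)}{R-|\zeta(y)|}\le\tfrac12\sigma_j(y).
\end{equation}
Hence $\frac12\sigma_j\le1-|V_j|\le\frac32\sigma_j$. Since $n-y\ge\int_y^n\sigma_k$, it follows that
\begin{equation}\label{Eq:room}
R-|\zeta_k(y)|\ge A+n-y+\tfrac12\int_0^y\sigma_k\ge\tfrac12\max(L_k,R-y).
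\end{equation}
We apply \eqref{Eq:SP1} to $V_j$ and use $R'-|z_k|\ge\frac12(R-|\zeta_k|)$ to get
\begin{equation}\label{Eq:Mjk}
|M_{jk}(t)|\le\frac{12\,\sigma_j(y)}{\max(L_k,R-y)} .
\end{equation}

\noindent{\bf 3. Bounds for the columns of $W$.}
Introduce the constant weights
\[
p_k=\prod_{l=k}^{d-1}\Bigl(1+\log\frac{L_{l+1}}{L_l}\Bigr),\qquad 1\le p_k\le(1+\log R)^{d-k}.
\]
Let $a_{jk}(y)$ be the right-hand side of \eqref{Eq:Mjk} multiplied by $p_j/p_k$. If $j\le k$, then $p_j/p_k\le L_k/L_j$, so $a_{jk}\le12\sigma_j/L_j$. If $j>k$, then $p_k/p_j\ge1+\log(L_j/L_k)$, and splitting the integral at $R-y=L_j$ gives
\[
\int_0^n\frac{\sigma_j\,dy}{\max(L_k,R-y)}\le\frac1{L_j}\int_0^n\sigma_j\,dy+\int_0^{L_j}\frac{dr}{\max(L_k,r)}\le2+\log\frac{L_j}{L_k}.
\]
In both cases $a_{jk}\le12/A$ and $\int_0^na_{jk}\le24$. Put $\tilde a=\sum_{j,k}a_{jk}$ on $[0,n]$ and $\tilde a=0$ elsewhere. For $A\ge12d^2/\alpha$ we have $\tilde a\le\alpha$ and $m_{\tilde a}\le\e^{48d^2}$.

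Let $\omega$ be a row of $W$ and let $|\omega|_p=\max_k|\omega_k|/p_k$. On the upper half of the cylinder $|\omega M|_p\le\tilde a\,|\omega|_p$. For $y\ge0$, the lower half contributes at most $8\alpha\kappa\le1$ to each entry of $\cK(\chi\omega M)$, by \eqref{Eq:K} and \eqref{Eq:WM}. So \eqref{Eq:contr} shows that the finite number $S=\sup_{y\ge0}|\omega|_p/m_{\tilde a}$ satisfies $S\le2+\frac34S$. Therefore
\begin{equation}\label{Eq:Wp}
|W_{lk}(t)|\le Cp_k\qquad(y\ge0).
\end{equation}

\noindent{\bf 4. Removing one logarithm.}
We claim that
\begin{equation}\label{Eq:Q}
Q(y):=\frac1{L_1}\sum_{j=1}^dp_j\sigma_j(y)\le C(\log n)^{d-2}\qquad(n/2\le y\le n).
\end{equation}
This is clear for the terms with $j\ge2$. For $j=1$ we may assume that $\sigma_1>0$. Since $|\zeta'|\le1$ and $|\zeta(y)|\le y$, the inequality \eqref{Eq:SP2} bounds the derivative of $\log\frac{1+|g_1(\zeta(y))|}{1-|g_1(\zeta(y))|}$ by $2R/(R^2-y^2)$. Integrating, we find
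\[
\sigma_1(\eta)\ge\frac{\sigma_1(y)}4\,\frac{R-y}{R-\eta}\qquad(0\le\eta\le y).
\]
A second integration gives $L_1\ge\frac14\sigma_1(y)(R-y)\log\frac R{R-y}$. Here $A\le R-y\le\frac34R$, so $L_1\ge C^{-1}\sigma_1(y)\log n$. This proves \eqref{Eq:Q}.

Now let $n-3\le y\le n$. By \eqref{Eq:slack}, \eqref{Eq:room} and \eqref{Eq:Wp}, we have $|W(t)(V-g(\zeta))|\le CQ(y)$. Moreover,
\[
W(t)-W(iy)=\int\bigl(k(t-\tau)-k(iy-\tau)\bigr)\chi WM\,d^2\tau .
\]
For $\eta\ge n/2$ we have $\|\chi WM\|\le CQ(\eta)$ by \eqref{Eq:Mjk} and \eqref{Eq:Wp}. The region $\eta<n/2$ contributes $O(n\e^{-\pi n})$ by \eqref{Eq:m} and \eqref{Eq:WM}. Thus \eqref{Eq:Q} gives $\Theta\le C(\log n)^{d-2}$.
\end{proof}

\section{Approximation by autonomous flows\label{Se:upper}}

Let $\chi_n$ be the cut-off that equals $1$ for $|y|\le n-2$, vanishes for $|y|\ge n-1$ and is linear in between. Writing $u=u_{\chi_n}$, we define an analytic vector field on $\Omega_{n+A}$ by
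\[
Y_n(x)=\partial_tu(0,x).
\]

\begin{lemma}[Local vector fields]\label{Le:Y}
On $\Omega_{n+A}$ we have $|Y_n-g|\le C/n\le\frac12$ and, if $n>n_0$,
\[
|Y_n-Y_{n-1}|\le C\Lambda(n)\,\e^{-2\pi n}.
\]
On $\Omega_{n+A+2}$ we have $|\Phi^1_{Y_n}-F|\le C\Lambda(n)\,\e^{-2\pi n}$.
\end{lemma}

\begin{proof}
Cauchy's estimate in the rhombus gives $|\partial_t^2u|\le C/n$ for $t\in[0,1]$, while $g(x)=u(1,x)-u(0,x)$. This proves the first bound. Since $\chi_{n-1}$ is $n$-admissible, the second follows from Lemma~\ref{Le:cutoff} and Cauchy's estimate.

For small real $h$ the function $z(t+ih)$ solves \eqref{Eq:CR} with the $n$-admissible cut-off $\chi_n(y+h)$ and the initial point $u(ih,x)$. By Lemma~\ref{Le:cutoff},
\[
|u(t+ih,x)-u(t,u(ih,x))|\le C\Lambda(n)\,\e^{-2\pi n}|h|\qquad(0\le t\le1).
\]
Dividing by $|h|$ and letting $h\to0$ we get $|\partial_tu-\partial_xu\,Y_n|\le C\Lambda(n)\e^{-2\pi n}$. For $x\in\Omega_{n+A+2}$ this bounds the velocity of the curve $t\mapsto u(t,\Phi^{1-t}_{Y_n}(x))$, which joins $\Phi^1_{Y_n}(x)$ to $F(x)$.
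\end{proof}

With $n$ close to $N$, the field $Y_n$ has the required accuracy, but it is defined only near $D_0$. We now replace it by a field on a large domain without losing accuracy.

\begin{proof}[Proof of Theorem~\ref{Thm:upper}]
If $N$ is bounded by a constant, we take $X=g$, for which the error is at most $2$. So let $N$ be large, $D=D_N$ and $n=\lfloor N-A\rfloor-3$.

\noindent{\bf 1. A complex parameter.}
Let $Y_k(x,\mu)$ be the field $Y_k$ constructed for the map $\id+\mu g$. Scaling the phase variables by $|\mu|$ shows that it is defined when $\rho(x)>|\mu|(k+A)$. It is analytic in $(x,\mu)$ on this set, because the successive approximations in Lemma~\ref{Le:curves} are analytic and do not depend on the scaling. In particular its Taylor coefficients in $\mu$ are analytic in the whole of $D$.

Put $Z_{n_0}=Y_{n_0}$ and $Z_k=Y_k-Y_{k-1}$ for $k>n_0$. For $x\in\Omega_r$, Lemma~\ref{Le:Y} gives
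\begin{equation}\label{Eq:Z}
|Z_k(x,\mu)|\le C\lambda_k\Lambda(k)\,\e^{-2\pi k}\qquad\text{for }|\mu|\le\lambda_k:=\frac r{k+A}.
\end{equation}

\noindent{\bf 2. De la Vall\'ee Poussin means.}
Let $J=\lceil N\rceil$. For a series $\phi=\sum\phi_j\mu^j$ define
\[
\cV\phi(\mu)=\sum_{j<8J}\min(1,8-j/J)\,\phi_j\mu^j .
\]
This is $8$ times the Fej\'er mean of order $8J$ minus $7$ times the Fej\'er mean of order $7J$. Hence $|\phi|\le K$ on a disc $|\mu|\le\lambda$ implies $|\cV\phi|\le15K$ on that disc. The maximum principle then gives
\begin{equation}\label{Eq:VP}
\begin{aligned}
|\cV\phi(1)-\phi(1)|&\le16K\lambda^{-7J}&&\text{if }\lambda\ge1,\\
|\cV\phi(1)|&\le15K\lambda^{-8J}&&\text{if }\lambda\le1 .
\end{aligned}
\end{equation}
We define $X(x)=\cV Y_n(x,1)$. This vector field is analytic in $D$.

Let $x\in\Omega_r$ with $r\le N-2$, and let $n_0\le l\le r-A$. For $k\le l$ we have $1/\lambda_k\le\e^{-(r-k-A)/r}$, so $\lambda_k^{1-7J}\le\e^{-7(l-k)}$. Since $7>2\pi$, the bounds \eqref{Eq:Z} and \eqref{Eq:VP} give
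\begin{equation}\label{Eq:tail}
|\cV Y_l(x,1)-Y_l(x)|\le C\sum_{k=n_0}^l\Lambda(k)\,\e^{-2\pi k-7(l-k)}\le C\Lambda(l)\,\e^{-2\pi l}.
\end{equation}

\noindent{\bf 3. The bound on $D_{N/2}$.}
Take $r=N/2$ and $l=\lfloor r-A\rfloor$. For $l<k\le n$ we have $\lambda_k<1$. The function $\e^{-2\pi k}\lambda_k^{-8J}$ increases in $k$ for $k+A\le N$, so
\[
|\cV Z_k(x,1)|\le C\Lambda(k)\,\e^{-2\pi k}\lambda_k^{-8J}\le C\Lambda(k)\,\e^{-2\pi N}2^{8N}.
\]
Since $2^8<\e^{2\pi}$, the sum of these terms is exponentially small. Together with \eqref{Eq:tail} and Lemma~\ref{Le:Y} this gives $\|X-g\|_{D_{N/2}}\le C/N\le\frac12$.

\noindent{\bf 4. The time-one map.}
Taking $r=N-2$ and $l=n$ in \eqref{Eq:tail} we get $\|X-Y_n\|_{D_2}\le C\Lambda(n)\e^{-2\pi n}$. Orbits of $X$ and $Y_n$ starting in $D_0$ stay in $D_2$ for one unit of time, and there $\|X'\|\le C/N$. Gronwall's inequality and Lemma~\ref{Le:Y} give $\|\Phi^1_X-F\|_{D_0}\le C\Lambda(n)\e^{-2\pi n}$. As $N-n\le A+4$, the theorem follows.
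\end{proof}

\begin{remark}[Real maps]
If $D_0\subset\R^d$ and $F$ commutes with complex conjugation, then so does $X$. Indeed, the cut-offs $\chi_k$ are even, and \eqref{Eq:CR} is invariant under the substitution $z(t)\mapsto\overline{z(\bar t)}$, $x\mapsto\bar x$.
\end{remark}

\section{Maps that are far from every flow\label{Se:lower}}

The example follows the mechanism seen in Lemma~\ref{Le:cutoff}. The first coordinate is a clock and the second receives a resonant perturbation. Each further coordinate amplifies the displacement of the previous one by a logarithm. It is convenient to let the clock advance in steps of $i$.

\begin{proof}[Proof of Theorem~\ref{Thm:lower}]
Put $T=d+3$, $\lambda=1/(4T+4)$ and $B=60(T+1)$. Let $P$ be a large parameter, which will differ from $N$ by a constant. All constants depend on $d$ only.

\noindent{\bf 1. The domain and the perturbation.}
Write $a=\xi+i\eta$ and, for $0\le j\le d$, define
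\[
\Sigma_j=\Bigl\{|\xi|<(T-j)P,\quad|\eta|<BP-3j,\quad\xi+\frac{\eta^2}{BP}>P+3j\Bigr\}.
\]
Each $\Sigma_j$ is a rectangle with a parabolic notch. It is simply connected, and each of its points is joined to $2P$ by a path in $\Sigma_j$ of length $O(P)$. The unit neighbourhood of $\Sigma_j$ lies in $\Sigma_{j-1}$.

Let $\Sigma=\Sigma_0$ and let $\Sigma^+$ be its $P$-neighbourhood. If $u^2+v^2<P^2$, then $u<P-v^2/(2P)$. Also $(\eta+v)^2/B\le\eta^2/(B-2)+v^2/2$. It follows that
\[
|\xi|<(T+1)P,\qquad\xi+\frac{\eta^2}{(B-2)P}>0\qquad\text{in }\Sigma^+ .
\]
In particular $0\notin\Sigma^+$, and $|\xi|\le|\eta|/4$ at the points of $\Sigma^+$ with $\xi<0$. Thus $\Sigma^+$ lies in the sector $\cS=\{|\arg a|<2\pi/3\}$. We will use two properties of this sector. If $a\in\cS$, then $|a+v|\ge\frac12(|a|+v)$ for $v>0$, and $a+w\in\cS$ whenever $|\arg w|\le\pi/3$.

The perturbation is
\[
p(a)=\exp(-2\pi a+\lambda a^2/P).
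\]
We have $\log|p|=-(2\pi-\lambda\xi/P)\xi-\lambda\eta^2/P$. In $\Sigma^+$ the bracket lies in $[6,7]$. Since $\lambda(B-2)\ge14$, we obtain
\begin{equation}\label{Eq:p}
|p|\le C(1+|a|/\sqrt P)^{-1/2}\ \text{ in }\Sigma^+,\qquad |p|\le\e^{-6P}\ \text{ in }\Sigma .
\end{equation}
Moreover, $p'/p$ is bounded in $\Sigma^+$.

\noindent{\bf 2. The map.}
Fix exponents $\frac12=r_2<m_2<r_3<\dots<r_d<m_d<1$ with $m_j>(1+r_j)/2$, and put $R_j=P^{r_j}$, $M_j=P^{m_j}$. For $2\le j\le d$ let
\[
H_j(a)=\tfrac18\sqrt{R_j(a+R_j)},\qquad h_j(a)=\int_0^1H_j'(a+is)\,ds .
\]
In $\cS$ we have $|H_j'|\le\frac18$ and $|\arg H_j'|\le\pi/3$. Hence, whenever $[a,a+i]\subset\Sigma^+$,
\begin{equation}\label{Eq:h}
|h_j|\ge C^{-1}(1+|a|/R_j)^{-1/2},\qquad|1-h_j|\le1-\tfrac7{16}|h_j| .
\end{equation}
Define a curve $\gamma$ by $\gamma_1(a)=a$ and $\gamma_j(a)=a-H_j(a)$, and put $q_j=\gamma_j+M_j$. In $\Sigma^+$ we have $|H_j|\le M_j/4$, so $q_j\in\cS$ and $M_j/4\le|q_j|\le2(|a|+M_j)$.

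Let $\nu>0$ be a small constant. For $3\le j\le d$ define
\[
\ell_j(a)=\nu\int_{M_{j-1}}^{R_j}\frac{dv}{a+v},\qquad\omega_d=1,\qquad\omega_{j-1}=\ell_j\,\omega_j,
\]
\[
c_j(a)=\frac{\omega_{j-1}(a)-\omega_{j-1}(a+i)}{\omega_j(a+i)} .
\]
For $a\in\cS$ the integrand lies in a sector of opening less than $2\pi/3$, so $|\ell_j|\ge\frac\nu2\int dv/|a+v|>0$. Consequently
\[
\Bigl|\frac{\ell_j'}{\ell_j}\Bigr|\le\frac4{|a|+M_{j-1}},\quad
|\ell_j|\le\frac{2\nu R_j}{|a|+M_{j-1}},\quad
|\ell_j'|\le\frac{4\nu R_j}{(|a|+M_{j-1})(|a|+R_j)} .
\]
The first bound gives $|\omega_j'/\omega_j|\le4d/(|a|+M_j)$. Using $\omega_{j-1}'=\omega_j(\ell_j'+\ell_j\omega_j'/\omega_j)$ and $M_j>R_j$ we get
\begin{equation}\label{Eq:c}
|c_j\,q_{j-1}|\le C\nu\,(1+|a|/R_j)^{-1}\le C\nu|h_j| ,
\end{equation}
with $C$ independent of $\nu$.

Let $D$ be the $(P-1)$-neighbourhood of $\gamma(\Sigma)$ in $\C^d$. If $x\in D$, then $[x_1,x_1+i]\subset\Sigma^+$. Also $x_j+H_j(a)\in\Sigma^+$ for some $a\in\Sigma$, so $x_j+M_j\in\cS$. We can therefore define an analytic map on $D$ by
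\begin{align*}
F_1&=x_1+i,\\
F_2&=x_2+i(1-h_2)+\nu p,\\
F_j&=x_j+i(1-h_j)+8c_jq_{j-1}\tanh\frac{\log(x_{j-1}+M_{j-1})-\log q_{j-1}}8\quad(j\ge3),
\end{align*}
where $h_j,p,c_j,q_j$ are evaluated at $x_1$. The imaginary part of the argument of $\tanh$ is at most $\pi/6$ in modulus, so $|\tanh|\le1$. By \eqref{Eq:p}, \eqref{Eq:h} and \eqref{Eq:c} we can fix $\nu$ so that $|F-\id|\le1$ in $D$.

At a bounded distance from $\Sigma$ we have $|a|\ge P/2$. There $\gamma''=O(1/P)$, and $\gamma'$, $c_j$, $c_j'$, $\omega_j$ are bounded. In the coordinates $y_j=x_j-\gamma_j(x_1)$, at a bounded distance from $\gamma(\Sigma)$, the map takes the form
\begin{equation}\label{Eq:y}
x_1\mapsto x_1+i,\quad y_2\mapsto y_2+\nu p(x_1),\quad y_j\mapsto y_j+c_j(x_1)y_{j-1}+O(y_{j-1}^2).
\end{equation}

\noindent{\bf 3. A complex orbit of the flow.}
Let $D_0$ be the $C_*$-neighbourhood of $\gamma(\Sigma)$, with $C_*$ to be chosen, and let $N=P-1-C_*$. Then $D_N=D$. Let $X$ be as in the theorem and put $E=\|\Phi_X^1-F\|_{D_0}$. We may assume that $E\le\e^{-6P}$, since otherwise there is nothing to prove.

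The set $D_{N/3}$ contains the $P/4$-neighbourhood of $\gamma(\Sigma)$. Hence $\|X'\|\le16/P$ in the $P/8$-neighbourhood, and $\Phi^1_X-\id=X+O(1/P)$ on $\gamma(\Sigma)$. By \eqref{Eq:p} and \eqref{Eq:y},
\[
X(\gamma(a))=\gamma(a+i)-\gamma(a)+O(1/P)=i\gamma'(a)+O(1/P)\qquad(a\in\Sigma).
\]
Gronwall's inequality along paths of length $O(P)$ shows that the solution of
\[
i\tilde\gamma'=X(\tilde\gamma),\qquad\tilde\gamma(2P)=\gamma(2P)
\]
is analytic in $\Sigma$ and stays within a bounded distance of $\gamma$. The bound does not depend on $C_*$, and we choose $C_*$ larger than it. Then $\tilde\gamma(\Sigma)\subset D_0$, and $\tilde\gamma(a+i)=\Phi^1_X(\tilde\gamma(a))$ whenever $[a,a+i]\subset\Sigma$.

Put $v_1=\tilde\gamma_1-a$ and $v_j=\tilde\gamma_j-\gamma_j(\tilde\gamma_1)$ for $j\ge2$. These functions are bounded and vanish at $2P$. Writing $\nabla v(a)=v(a+i)-v(a)$, we get from \eqref{Eq:y}
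\begin{equation}\label{Eq:v}
\begin{gathered}
\nabla v_1=O(E),\qquad\nabla v_2=\nu p(a+v_1)+O(E),\\
\nabla v_j=c_j(a+v_1)\,v_{j-1}+O(|v_{j-1}|^2+E)\qquad(j\ge3).
\end{gathered}
\end{equation}

\noindent{\bf 4. The orbit is exponentially close to $\gamma$.}
We show by induction on $j$ that $|v_j|\le CP^{2j}\e^{-6P}$ in $\Sigma_j$. By \eqref{Eq:p}, \eqref{Eq:v} and the induction hypothesis, $|\nabla v_j(a)|\le\beta:=CP^{2j-2}\e^{-6P}$ whenever $[a,a+i]\subset\Sigma_{j-1}$.

Let $a_0=\xi_0+i\eta_0\in\Sigma_j$ with $|\eta_0|\ge BP-3j-1$. The rectangle $|\xi-\xi_0|\le P$, $|\eta-\eta_0|\le\frac12$ lies in $\Sigma_{j-1}$. Integrating over its boundary we have
\[
v_j'(a_0)=\frac1{2\pi i}\oint\frac{\pi^2\,v_j(a)}{\sinh^2\pi(a-a_0)}\,da .
\]
The kernel has period $i$, so the two long sides combine into an integral of $\nabla v_j$ and contribute $O(\beta)$. The short sides contribute $O(\e^{-2\pi P})$. Hence $v_j'(a_0)=O(\beta)$.

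Any point of $\Sigma_j$ is joined to such a point $a_0$ by $O(P)$ steps $\pm i$ inside $\Sigma_j$. By Cauchy's estimate each step changes $v_j'$ by $O(\beta)$. So $v_j'=O(P\beta)$ in $\Sigma_j$, and integration from $2P$ completes the induction.

\noindent{\bf 5. The obstruction.}
In $\Sigma_d$ the equations \eqref{Eq:v} now reduce to $\nabla v_2=\nu p$ and $\nabla v_j=c_jv_{j-1}$, up to errors $O(E+\e^{-11P})$. Put $\Psi=\sum_{j=2}^d\omega_jv_j$. By the definition of $c_j$, the terms containing $v_j$ cancel in $\nabla\Psi$, and
\begin{equation}\label{Eq:Psi}
\nabla\Psi(a)=\nu\,\omega_2(a+i)\,p(a)+O(E+\e^{-11P}).
\end{equation}
Let $\Gamma$ be the arc of the parabola $\xi=P+3d+3-\eta^2/(BP)$ on which $\xi\ge-P$. The arcs $\Gamma+is$, $0\le s\le1$, lie in $\Sigma_d$. We multiply \eqref{Eq:Psi} by $\e^{2\pi a}$ and integrate over $\Gamma$. Since $\e^{2\pi a}$ has period $i$, Cauchy's theorem reduces the left-hand side to integrals over two unit segments on the line $\xi=-P$, and these are $O(\e^{-2\pi P})$. Also $\int_\Gamma\e^{2\pi\xi}|da|=O(\sqrt P\,\e^{2\pi P})$. Therefore
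\begin{equation}\label{Eq:obstr}
\Bigl|\int_\Gamma\omega_2(a+i)\,\e^{\lambda a^2/P}\,da\Bigr|\le C\sqrt P\,\e^{2\pi P}(E+\e^{-11P})+C\e^{-2\pi P}.
\end{equation}
The function $\omega_2$ is analytic off the ray $(-\infty,-M_2]$. So we can replace $\Gamma$ by a segment of the imaginary axis and two horizontal segments leading to the end points. On the horizontal segments $|\xi|\le P$ and $\eta^2\ge2BP^2$, so their contribution is exponentially small. On the imaginary axis $|\omega_2|\le\omega_2(0)$. Since $M_2/\sqrt P\to\infty$, the ratio $\omega_2(i\theta\sqrt P+i)/\omega_2(0)$ tends to $1$ for each real $\theta$. By dominated convergence the left-hand side of \eqref{Eq:obstr} equals
\[
(1+o(1))\,\omega_2(0)\sqrt{\pi P/\lambda},\qquad\omega_2(0)=\prod_{j=3}^d\bigl(\nu(r_j-m_{j-1})\log P\bigr).
\]
Thus $E\ge C^{-1}(\log P)^{d-2}\e^{-2\pi P}$. Since $P-N$ is constant, the theorem follows.
\end{proof}

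\begin{remark}[Dimension one]\label{Re:d1}
Let $N$ be large, $\omega=1-1/N$, $\theta=N^{-1}\e^{-2\pi(N+1)/\omega}$ and $D_0=\{|\operatorname{Im}x|<1\}$. The real map $F(x)=x+\omega+\theta\sin(2\pi x/\omega)$ belongs to $B_1(D_N)$. Suppose that $\|X\|_{D_{N/3}}\le2$ and $E=\|\Phi^1_X-F\|_{D_0}\le\theta$. Then $|X|\ge\frac12$ on $\R$. The identity $X\circ\Phi^1_X=(\Phi^1_X)'X$ and Cauchy's estimate give
\[
X((k+1)\omega)=(1+2\pi\theta/\omega)\,X(k\omega)+O(E)\qquad(k\in\Z).
\]
If $E/\theta$ were small enough, $|X(k\omega)|$ would grow without bound. Hence $E\ge cN^{-1}\e^{-2\pi N}$ with an absolute constant $c>0$.
\end{remark}

\section{Application to discrete averaging\label{Se:discrete}}

Let $X^{\rm f}_m(x)$ be the derivative at $t=0$ of the polynomial that takes the values $F^k(x)$ at the nodes $k=0,\dots,m$. This is the forward field of \cite{GV26}. The symmetric field $X^{\rm s}_m$ is defined in the same way with the nodes $k=-m,\dots,m$. Both are weighted sums
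\begin{equation}\label{Eq:weights}
X=\sum_kw_kF^k,\qquad\sum_kw_k=0,\qquad\sum_kkw_k=1 .
\end{equation}
Put $c_{\rm f}=\log2=0.693\dots$ and $c_{\rm s}=2\log(1+\sqrt2)=1.762\dots$.

\begin{thm}[Exponents of discrete averaging]\label{Thm:discrete}
For every $\beta>0$ there is $N_0$, independent of $d$, such that the following holds for $N\ge N_0$. If $F\in B_\epsilon(D_\delta)$, then the fields $X^{\rm f}=X^{\rm f}_{\lfloor N/2\rfloor}$ and $X^{\rm s}=X^{\rm s}_{\lfloor N/\sqrt2\rfloor}$ satisfy $\|X^{\rm f}\|_{D_{\delta/3}}\le2\epsilon$ and
\[
\|\Phi^1_{X^{\rm f}}-F\|_{D_0}\le\epsilon\,\e^{-(c_{\rm f}-\beta)N},\qquad
\|\Phi^1_{X^{\rm s}}-F\|_{D_0}\le\epsilon\,\e^{-(c_{\rm s}-\beta)N}.
\]
Let $d\ge2$ and $D_0=\{0\}$. There is $F\in B_\epsilon(D_\delta)$ for which the errors of $X^{\rm f}_m$ and $X^{\rm s}_m$ are at least $\epsilon\,\e^{-(c_{\rm f}+\beta)N}$ and $\epsilon\,\e^{-(c_{\rm s}+\beta)N}$, respectively, for all $m\le N$. There is also $F\in B_\epsilon(D_\delta)$ for which every field \eqref{Eq:weights} with nodes $|k|\le N$ has error at least $\epsilon\,\e^{-(2+\beta)N}$.
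\end{thm}

\begin{proof}
We use Sections~\ref{Se:curves} and~\ref{Se:upper} with $\Lambda(n)=n$.

\noindent{\bf 1. Continuation to a disc.}
Fix $\theta\in(0,\frac18)$. Let $r$ be large, $x\in\Omega_r$, $n=\lfloor r-A\rfloor$ and $\varrho=(1-\theta)r$. We claim that $u=u_{\chi_n}(\cdot,x)$ extends analytically to $|t|\le\varrho$, with $|u-x|\le r$. In this step constants depend on $\theta$.

The curve $\tilde u(t)=\Phi^t_g(x)$ is analytic for $|t|<r$ and $|\tilde u-x|\le|t|$. In the ball of radius $(1-\theta/2)r$ about $x$ we have $\|g'\|=O(1/r)$. By \eqref{Eq:V} and \eqref{Eq:zeta}, $\zeta'=ig(\zeta)+O(1/r)$ for $|y|\le\varrho$. Gronwall's inequality gives $u-\tilde u=O(1)$ for $0\le s\le1$, $|y|\le\varrho$.

In the same ball $F^{\pm1}$ have Lipschitz constant $1+O(1/r)$, and $\tilde u(t\pm1)=F^{\pm1}(\tilde u(t))+O(1/r)$. We reach any point of the disc in at most $r$ steps of the rule $u(t\pm1)=F^{\pm1}(u(t))$. So $u-\tilde u$ remains $O(1)$, and the claim follows.

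\noindent{\bf 2. Upper bounds.}
As in \cite{MN14}, we write the error of differentiation as a contour integral. If $w_k$ are the weights of either scheme and $m<\varrho$, Hermite's formula gives
\begin{equation}\label{Eq:Hermite}
u'(0)-\sum_kw_ku(k)=\frac1{2\pi i}\oint_{|t|=\varrho}\frac{u(t)-u(0)}{t^2}\prod_{k\ne0}\frac k{k-t}\,dt ,
\end{equation}
where the product runs over the non-zero nodes. The left-hand side is $Y_n(x)-X(x)$. Hence $|Y_n-X|\le2\Pi(m,\varrho)$, where $\Pi$ stands for
\[
\Pi_{\rm f}(m,\varrho)=\prod_{k=1}^m\frac k{\varrho-k}\qquad\text{or}\qquad
\Pi_{\rm s}(m,\varrho)=\prod_{k=1}^m\frac{k^2}{\varrho^2-k^2}.
\]
On $D_6$ take $r=N-6$. For the orders in the theorem, as $N\to\infty$ and then $\theta\to0$, the Riemann sums $N^{-1}\log\Pi$ converge to
\[
\int_0^{1/2}\log\frac v{1-v}\,dv=-c_{\rm f},\qquad\int_0^{1/\sqrt2}\log\frac{v^2}{1-v^2}\,dv=-c_{\rm s}.
\]
Since $\|Y_n'\|\le1$ on $D_2$, the error bounds follow from Lemma~\ref{Le:Y} and Gronwall's inequality. On $D_{N/3}$ take $r=2N/3$ and $m=\lfloor N/2\rfloor$. Then $\varrho\ge m+2$, so $\Pi_{\rm f}\le1/(m+1)$ and $|X^{\rm f}|\le2$.

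\noindent{\bf 3. Lower bounds.}
Now put $\varrho=N+3$. Let $H$ be analytic for $|t|<\varrho$ with $|H|\le\frac12$ for $|t|\le N+1$, and let
\[
F(x)=(x_1+1,\;x_2+H(x_1+1)-H(x_1),\;x_3,\dots,x_d).
\]
Then $F\in B_1(D_N)$. A field \eqref{Eq:weights} equals $(1,\sum_kw_kH(x_1+k),0,\dots,0)$, so its error at the origin is
\[
\Bigl|\int_0^1\Bigl(H'(t)-\sum_kw_kH(t+k)\Bigr)dt\Bigr| .
\]
First take $H(t)=1/(\varrho-t)$. Evaluating \eqref{Eq:Hermite} by the residue at the pole of $H$, we see that the integrand has constant sign and modulus $(\varrho-t)^{-2}\Pi(m,\varrho-t)\ge\varrho^{-2}\Pi(m,\varrho)$. The products $\Pi_{\rm f}$ and $\Pi_{\rm s}$ are smallest at $m=\lfloor\varrho/2\rfloor$ and $m=\lfloor\varrho/\sqrt2\rfloor$. Their minima are $\e^{-c_{\rm f}N+o(N)}$ and $\e^{-c_{\rm s}N+o(N)}$.

For arbitrary weights take $H=G'$, where
\[
G(t)=\prod_{|k|\le N+1}\frac{\varrho(t-k)}{\varrho^2-kt}.
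\]
This Blaschke product is bounded by $1$ for $|t|<\varrho$, so $|H|\le\frac12$ for $|t|\le N+1$. All the integrals $\int_0^1H(t+k)\,dt$ with $|k|\le N$ vanish, and $G'(0)$ and $G'(1)$ have opposite signs. The error is therefore
\[
|G'(1)-G'(0)|\ge|G'(0)|=\frac1\varrho\prod_{1\le k\le N+1}\frac{k^2}{\varrho^2}=\e^{-2N+o(N)}.\qedhere
\]
\end{proof}

\begin{remark}[Long trajectories]
Moan and Niesen \cite{MN14} obtain an exponent slightly above $2$ for central differences. There is no conflict with Theorem~\ref{Thm:discrete}: they use of the order of $N^2$ iterates of a trajectory that is assumed to stay in the domain.
\end{remark}

\section{Conclusions}

For $d\ge2$ we determined, up to a constant depending on $d$, how well the maps of $B_\epsilon(D_\delta)$ can be approximated by autonomous flows. The optimal exponent is $2\pi$ in every dimension. It lies beyond the reach of weighted sums of the iterates $F^k$, $|k|\le\delta/\epsilon$, although the standard schemes are much more accurate than the earlier bound suggests.

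Some questions remain open. For $d=1$ we only know that the optimal factor in front of $\epsilon\,\e^{-2\pi N}$ lies between constant multiples of $1/N$ and $1/\log N$. The maps in Theorem~\ref{Thm:lower} are not real, and the logarithms may be smaller for real maps on real sets. Finally, we have not computed our constants, so for moderate values of $\delta/\epsilon$ the explicit estimates of \cite{GV26} remain the practical ones.

\end{document}
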